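\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ow}{\overline{w}}

\begin{document}
\begin{frontmatter}

\title{A short proof of the Robinson approximation theorem for graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The function $\Gamma$ of Chuangpishit et al.\ measures the failure of a graphon to increase towards the diagonal, that is, to be \emph{Robinson}. Ghandehari and Janssen proved that every graphon $w$ is within cut-norm distance $14\Gamma(w)^{1/7}$ of a Robinson graphon. We give a one-page proof, which yields the stronger bound $14\Gamma(w)^{1/4}$. The approximation is a step function whose values are minima of block averages of $w$. Its error has to be estimated from one side only, since the other side follows by comparing total integrals. We also recover the original bound for the particular approximation used by Ghandehari and Janssen.
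\end{abstract}

\begin{keyword}
graphon \sep Robinson property \sep cut-norm
\MSC[2020] 05C50 \sep 05C62
\end{keyword}
\end{frontmatter}

\section{Introduction}

Limits of dense graph sequences are represented by \emph{graphons}, the symmetric measurable functions $w:[0,1]^2\to[0,1]$; see \cite{LS}. When the vertices of a network lie on a line and nearby vertices are more likely to be linked, the natural model is a \emph{Robinson graphon}, one which satisfies
\begin{equation}\label{eq:Robinson}
w(x,z)\le \min\{w(x,y),w(y,z)\}\qquad\text{whenever } x\le y\le z.
\end{equation}

Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla \cite{CGHJK} introduced a function $\Gamma$ which aggregates the violations of \eqref{eq:Robinson}. They proved that $\Gamma$ is continuous in the cut-norm $\|\cdot\|_\Box$, and that it vanishes exactly on the graphons which are a.e.\ equal to a Robinson graphon. They conjectured that a small value of $\Gamma$ forces closeness to a Robinson graphon. Ghandehari and Janssen \cite[Theorem~1.1]{GJ} confirmed this, with the bound $14\Gamma(w)^{1/7}$, and used it to characterize the graph sequences which have a Robinson limit.

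The proof in \cite{GJ} divides the range of the approximation into levels, and attaches a black, a white and a grey region to each level. It studies the boundary curves of these regions, counts the grid cells which they cross, and reaches a contradiction on a cell found by the pigeonhole principle. The aim of this paper is to replace that analysis by a direct estimate.

\subsection{Contribution of this paper}

\subsubsection*{I. A short proof, with a better exponent}

\begin{theorem}\label{thm:main}
For every graphon $w$ there is a Robinson graphon $u$ with
\[
\|w-u\|_\Box\le 14\,\Gamma(w)^{1/4}\le 14\,\Gamma(w)^{1/7}.
\]
\end{theorem}

The idea is as follows. On each cell of a grid, let $u$ be the smallest average of $w$ over a cell lying further in towards the diagonal. Then $u$ is Robinson, and its total integral exceeds that of $w$ by very little. The definition of $\Gamma$ shows that $w-u$ cannot have a large positive integral over a rectangle. The complement of a rectangle is a union of two rectangles, so $w-u$ cannot have a large negative integral over a rectangle either. The proof is in Sections~\ref{sec:approx} and~\ref{sec:proof}. It uses no result from earlier work, even when $\Gamma(w)=0$.

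\subsubsection*{II. The approximation of Ghandehari and Janssen}

The detailed form of the theorem in \cite[Theorem~3.2]{GJ} concerns a specific Robinson graphon $R_w^\alpha$, with $\alpha=\Gamma(w)^{2/7}$; its definition is recalled in Section~\ref{sec:R}. There we obtain this form too, as a short supplement to the main proof.

\begin{theorem}\label{thm:R}
For every graphon $w$ and every $0<\alpha\le 1$,
\[
\|w-R_w^\alpha\|_\Box\le 24\alpha+8\,\Gamma(w)/\alpha^{3}.
\]
In particular, if $\Gamma(w)>0$ and $\alpha=\Gamma(w)^{2/7}$, then $\|w-R_w^\alpha\|_\Box\le 14\,\Gamma(w)^{1/7}$.
\end{theorem}

\subsection{Related parameters and methods}

Ghandehari and Mishura \cite{GM} prove an approximation theorem for $L^p$-graphons, $p>5$, in terms of a different parameter $\Lambda$. Their proof refines the technique of \cite{GJ}. An $\ell^1$ counterpart for matrices appears in \cite{GJ1}. Earlier, Bollob\'as, Janson and Riordan \cite{BJR} studied a functional similar to $\Gamma$ for graphons that are monotone in each variable.

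Several of our ingredients are borrowed. Comparing two cell averages by moving one side at a time is the idea of \cite[Lemma~4.1]{GJ}. Our approximation is a discrete mirror image of $R_w^\alpha$, with a minimum over inner cells in place of a supremum over outer ones. Envelopes of this kind are classical in $\ell^\infty$-fitting; see \cite{CF}. Shifting the cells of a grid towards the diagonal is used in \cite[Lemma~5.1]{GJ}, for graphons that are already Robinson. Passing to complements is a standard device for the cut-norm. The new point is that the comparison can be applied to an arbitrary subrectangle of a cell, however small, and that the resulting one-sided estimate suffices.

\section{Definitions, notation and background}

All sets are Lebesgue measurable subsets of $[0,1]$ unless stated otherwise, and $|S|$ is the measure of $S$. We write $S\le T$ if $s\le t$ for all $s\in S$ and $t\in T$. A double integral with no domain indicated is over $[0,1]^2$. The \emph{cut-norm} \cite{FK} of an integrable function $f$ on $[0,1]^2$ is
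\[
\|f\|_\Box=\sup_{S,T}\Big|\iint_{S\times T}f\Big|.
\]
For a graphon $w$ and sets $S,T$ of positive measure, put
\[
\ow(S,T)=\ow(T,S)=\frac{1}{|S|\,|T|}\iint_{S\times T}w .
\]

\begin{definition}[\cite{CGHJK}]
Write $[t]_+=\max\{t,0\}$. For a graphon $w$ and a set $A$, let
\begin{align*}
\Gamma(w,A)={}&\iint_{y<z}\Big[\int_{A\cap[0,y]}\big(w(x,z)-w(x,y)\big)\,dx\Big]_+dy\,dz\\
&+\iint_{y<z}\Big[\int_{A\cap[z,1]}\big(w(x,y)-w(x,z)\big)\,dx\Big]_+dy\,dz,
\end{align*}
and let $\Gamma(w)=\sup_A\Gamma(w,A)$.
\end{definition}

Each of the two terms lies in $[0,\frac12]$, so $0\le\Gamma(w)\le1$. This accounts for the second inequality in Theorem~\ref{thm:main}.

\section{Robinson approximation by step graphons}\label{sec:approx}

Fix a graphon $w$ and an integer $n\ge1$. Partition $[0,1]$ into intervals $I_1\le\dots\le I_n$ of length $1/n$, and let $a_{kl}=\ow(I_k,I_l)$.

\begin{definition}
For $1\le i\le j\le n$, let $u_n$ take the constant value
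\[
\min\{a_{kl}:\ i<k<l<j\}
\]
on $I_i\times I_j$ and on $I_j\times I_i$, with the convention $\min\emptyset=1$.
\end{definition}

Decreasing $i$ or increasing $j$ can only enlarge the set over which the minimum is taken. Hence $u_n$ is a Robinson graphon. Theorem~\ref{thm:main} will follow from the next statement by a choice of $n$.

\begin{theorem}\label{thm:step}
For every graphon $w$ and every $n\ge1$,
\[
\|w-u_n\|_\Box\le \frac5n+4n^3\,\Gamma(w).
\]
\end{theorem}

\section{Properties of $u_n$ and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Comparing an outer rectangle with an inner cell}

\begin{lemma}\label{lem:compare}
If $S\le I_k\le I_l\le T$, where $|S|>0$ and $0<|T|\le1/n$, then
\[
\ow(S,T)-a_{kl}\le\frac{2n\,\Gamma(w)}{|S|\,|T|}.
\]
\end{lemma}

\begin{proof}
Let $A,B,C$ have positive measure, with $A\le B\le C$ or $C\le B\le A$. In the first case, restrict the first term of $\Gamma(w,A)$ to $(y,z)\in B\times C$. In the second case, restrict the second term to $(y,z)\in C\times B$. Either way the inner integral runs over all of $A$, and dropping the positive part gives
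\begin{equation}\label{eq:three}
|A|\,|B|\,|C|\,\big(\ow(A,C)-\ow(A,B)\big)\le\Gamma(w).
\end{equation}
Apply \eqref{eq:three} with $(A,B,C)=(S,I_l,T)$ and with $(A,B,C)=(I_l,I_k,S)$:
\[
\ow(S,T)-\ow(S,I_l)\le\frac{n\,\Gamma(w)}{|S|\,|T|},
\qquad
\ow(S,I_l)-a_{kl}\le\frac{n^2\,\Gamma(w)}{|S|}.
\]
Add these inequalities and use $n\le 1/|T|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}

\emph{The total integral.} At most $5n$ cells $I_i\times I_j$ have $|i-j|\le2$, and $u_n=1$ on them. If $j\ge i+3$, then $u_n\le a_{i+1,j-1}$ on $I_i\times I_j$ and on $I_j\times I_i$. The shift $(i,j)\mapsto(i+1,j-1)$ maps these pairs injectively to pairs $k<l$. Thus
\begin{equation}\label{eq:total}
\iint u_n\le\frac1{n^2}\Big(5n+2\sum_{k<l}a_{kl}\Big)\le\frac5n+\iint w .
\end{equation}

\emph{One side.} Suppose first that $S\subseteq I_i$ and $T\subseteq I_j$. We claim that
\[
\iint_{S\times T}(w-u_n)\le 2n\,\Gamma(w).
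\]
By symmetry we may assume $i\le j$. The claim is trivial if $S\times T$ is null, or if $u_n=1$ on $I_i\times I_j$. Otherwise $u_n=a_{kl}$ on this cell for some $i<k<l<j$, and the claim is Lemma~\ref{lem:compare}. Summing over the $n^2$ cells, we obtain
\begin{equation}\label{eq:oneside}
\iint_{S\times T}(w-u_n)\le 2n^3\,\Gamma(w)\qquad\text{for all } S,T\subseteq[0,1].
\end{equation}

\emph{The other side.} The complement of $S\times T$ is the disjoint union of $S^c\times[0,1]$ and $S\times T^c$. So \eqref{eq:total} and \eqref{eq:oneside} give
\begin{align*}
\iint_{S\times T}(u_n-w)
&=\iint(u_n-w)+\iint_{S^c\times[0,1]}(w-u_n)+\iint_{S\times T^c}(w-u_n)\\
&\le\frac5n+4n^3\,\Gamma(w).
\end{align*}
Together with \eqref{eq:oneside}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $\Gamma(w)>0$, take $n=\lfloor\Gamma(w)^{-1/4}\rfloor$. Since $\Gamma(w)\le1$, we have $n\ge\frac12\Gamma(w)^{-1/4}$, and Theorem~\ref{thm:step} gives
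\[
\|w-u_n\|_\Box\le10\,\Gamma(w)^{1/4}+4\,\Gamma(w)^{1/4}=14\,\Gamma(w)^{1/4}.
\]

If $\Gamma(w)=0$, then \eqref{eq:oneside} and the Lebesgue differentiation theorem show that $w\le u_n$ a.e., for every $n$. The graphon $u=\inf_n u_n$ is Robinson, because \eqref{eq:Robinson} is preserved by infima. It satisfies $w\le u$ a.e., and $\iint u\le\iint w$ by \eqref{eq:total}. Hence $u=w$ a.e. \qed

\section{The approximation $R_w^\alpha$ and proof of Theorem~\ref{thm:R}}\label{sec:R}

Let $\Delta=\{(x,y):0\le x\le y\le1\}$. Following \cite{GJ,GM}, for $(x,y)\in\Delta$ define
\[
R_w^\alpha(x,y)=R_w^\alpha(y,x)=\sup\big\{\ow(S,T):\ S\subseteq[0,x],\ T\subseteq[y,1],\ |S|=|T|=\alpha\big\},
\]
where $\sup\emptyset=0$. On $\Delta$ this function is nondecreasing in $x$ and nonincreasing in $y$, so it is Lebesgue measurable and Robinson.

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Write $R=R_w^\alpha$ and $\varepsilon=2\Gamma(w)/\alpha^3$. Take $n=\lfloor1/\alpha\rfloor$, so that $\alpha\le1/n\le2\alpha$. Theorem~\ref{thm:step} gives $\|w-u_n\|_\Box\le10\alpha+2\varepsilon$. It remains to compare $R$ with $u_n$, and again we use a one-sided bound and the total integral.

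First, $R\le u_n+\varepsilon$ everywhere. Indeed, let $x\le y$ with $x\in I_i$ and $y\in I_j$. We may assume that $u_n(x,y)<1$, so $u_n(x,y)=a_{kl}$ for some $i<k<l<j$. Lemma~\ref{lem:compare} applies to every pair $S,T$ in the definition of $R(x,y)$, and gives $\ow(S,T)\le a_{kl}+2n\Gamma(w)/\alpha^2\le a_{kl}+\varepsilon$.

Next, let $D=\{(x,y):\alpha\le x\le y\le1-\alpha\}$, which has area at least $\frac12-2\alpha$. For $(x,y)\in D$, the choice $S=[x-\alpha,x]$, $T=[y,y+\alpha]$ shows that
\[
R(x,y)\ge\frac1{\alpha^2}\int_0^\alpha\!\!\int_0^\alpha w(x-s,y+t)\,ds\,dt .
\]
For $s,t\in[0,\alpha]$, the translate $D+(-s,t)$ lies in $\Delta$ and omits a part of $\Delta$ of area at most $2\alpha$. Integrating over $D$, we get $\iint_\Delta R\ge\iint_\Delta w-2\alpha$. By symmetry $\iint R\ge\iint w-4\alpha$, and so $\iint(u_n-R)\le14\alpha$ by \eqref{eq:total}. Therefore
\[
\|u_n-R\|_\Box\le\iint|u_n-R|=\iint(u_n-R)+2\iint[R-u_n]_+\le14\alpha+2\varepsilon .
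\]
The triangle inequality gives $\|w-R\|_\Box\le24\alpha+4\varepsilon$, which is the first assertion.

For the second, put $\tau=\Gamma(w)^{1/7}$ and $\alpha=\tau^2$. If $\tau\le\frac14$, the bound is $24\tau^2+8\tau\le14\tau$. If $\tau>\frac14$, then $\|w-R\|_\Box\le1<14\tau$.
\end{proof}

\section{Conclusions and further work}

Two directions proposed in \cite{GJ} are to improve the exponent $1/7$ and to compute the approximation efficiently. The proof above bears on both.

Once the block averages are known, $u_n$ can be computed in $O(n^2)$ steps. Its value $u_{ij}$ on $I_i\times I_j$ is $1$ for $|i-j|\le2$, and satisfies $u_{ij}=\min\{a_{i+1,j-1},u_{i+1,j},u_{i,j-1}\}$ for $j\ge i+3$.

We do not claim that the exponent $1/4$ is optimal, but no exponent above $1/2$ is possible. To see this, let $0<h\le\frac14$, and put $A=[0,1-2h]$, $B=(1-2h,1-h]$ and $C=(1-h,1]$. Let $w(x,y)=0$ if $\max\{x,y\}\in B$, and $w(x,y)=1$ otherwise. For any test set, the second term in the definition of $\Gamma$ vanishes, and only $(y,z)\in B\times C$ contributes to the first. Thus $\Gamma(w)\le h^2$. Now $\iint_{A\times C}w-\iint_{A\times B}w=h(1-2h)\ge h/2$, whereas this difference is at most $0$ for any Robinson graphon $u$. Hence $\|w-u\|_\Box\ge h/4$. It would be interesting to locate the best exponent in the interval $[\frac14,\frac12]$.

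\end{document}
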